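# A sharp Carleman condition for parabolic complex Monge–Ampère equations with time-dependent degenerate density

Claude

*Autonomous unpublished manuscript*

**Abstract.** We solve the Cauchy–Dirichlet problem for $\det(u_{j\bar k})=e^{\partial_tu+F(t,z,u)}f(t,z)$ for continuous densities $f\ge0$ whose zeros may appear, disappear and move. The hypothesis is that the drop of $\log f$ in time satisfies Carleman's moment condition. Uniqueness holds under a countability condition on the zeros. Both conditions are sharp in a sense made precise below. In particular, existence and uniqueness both fail for general continuous $f$, which answers a question left open by Do and Pham.

## 1. Introduction

Let $\Omega\subset\{|z|<R\}\subset\mathbb C^n$ be a smooth strongly pseudoconvex domain and let $\Omega_T=(0,T)\times\Omega$. Write $x=(t,z)$, $\dot u=\partial_tu$ and $Hu=(u_{j\bar k})$. We study

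$$\det Hu=e^{\dot u+F(x,u)}f(x)\ \text{ in }\Omega_T,\qquad u=\varphi\ \text{ on }[0,T)\times\partial\Omega,\qquad u(0,\cdot)=u_0. \tag{P}$$

The standing assumptions are those of [DLT]:

- $F$ is continuous on $[0,T]\times\overline\Omega\times\mathbb R$ and nondecreasing in its last variable.
- $f\ge0$ is bounded and continuous on $[0,T]\times\Omega$.
- $\varphi\in C([0,T]\times\partial\Omega)$, and $u_0\in C(\overline\Omega)$ is plurisubharmonic (psh) with boundary values $\varphi(0,\cdot)$.

A *solution* means a viscosity solution continuous on $[0,T)\times\overline\Omega$. The datum $u_0$ is *admissible* if for each $\varepsilon>0$ there are $\phi\in C(\overline\Omega)$ and $C_\varepsilon$ with $u_0\le\phi\le u_0+\varepsilon$ and $\det H\phi\le C_\varepsilon f(0,\cdot)$ in the viscosity sense.

### Previous results

For admissible $u_0$, existence and uniqueness were known in the following cases.

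1. Eyssidieux, Guedj and Zeriahi [EGZ] treated time-independent data.
2. Do, Le and Tô [DLT, Theorem 1.2] treated time-independent $f$ with general $F$ and $\varphi$. Their Theorem 4.9 allows densities such that, for every $\varepsilon>0$,
$$(1+\varepsilon)^{-1}f(t,z)\le f(t+s,z)\le(1+\varepsilon)f(t,z) \tag{1.1}$$
for small $s>0$, locally uniformly. Their Theorem 4.13 concatenates finitely many intervals of this kind. In all these cases the zero set of $f(t,\cdot)$ cannot gain points as $t$ increases.
3. Do and Pham [DP, Theorem 1.1 and Corollary 1.2] allow moving zeros. They require the analogue of (1.1) along a family of holomorphic maps, and exponential flatness of $f$ at its zeros in the direction of motion. This excludes even $f=|z-tV|^2$ with $V\neq0$ and $0\in\Omega$. They state that existence and uniqueness for general continuous $f$ is open.

The pluripotential results of [GLZ], [Ka] and [Su] concern time-independent degenerate measures.

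### New results

For $\delta>0$, define the *drop* of $\log f$ by

$$g_\delta(t,z)=\max_{(t-\delta)_+\le s\le t}f(s,z),\qquad k_\delta=\log\frac{g_\delta}{f}\in[0,\infty],$$

with $k_\delta=0$ where $g_\delta=0$. We use two conditions.

**(C)** Each point of $\Omega_T$ has a neighbourhood $W$ and a $\delta>0$ such that
$$\sum_{p=1}^\infty\frac1{\|k_\delta\|_{L^p(W)}}=\infty .$$

**(N)** For almost every $z$, the set $\{t\in(0,T):f(t,z)=0\}$ has at most countable boundary.

For $0<\eta\le1$, let $u^\eta$ solve (P) with density $f+\eta$. These functions increase as $\eta\downarrow0$. Let $U$ be their limit and $U^*$ its upper semicontinuous (usc) envelope.

**Theorem A.** *Assume (C).*

1. *Problem (P) has a solution if and only if $U^*(0,\cdot)=u_0$. In that case $U$ is the least solution, and $u^\eta\to U$ uniformly on $[0,S]\times\overline\Omega$ for every $S<T$.*
2. *A solution exists in each of the following cases:*
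   - *(a) $u_0$ is admissible;*
   - *(b) $u_0$ is arbitrary, and for each $D\Subset\Omega$ we have $\log f\in L^{2n+1}((0,\tau)\times D)$ for some $\tau>0$.*
3. *If a solution exists, then $U$ is the only solution that is a distributional subsolution (Definition 2.1). If (N) also holds, then $U$ is the only solution.*

Condition (1.1) implies (N) and forces $\|k_\delta\|_{L^\infty(W)}\to0$ as $\delta\to0$. Theorem A allows $k_\delta$ to be unbounded, for instance with $\|k_\delta\|_p=O(p\log p)$. It places no restriction on increases of $f$.

**Corollary B.** *Suppose that near each point of $[0,T)\times\Omega$ some negative power of $f$ is integrable. Then (P) has a solution for all data. If $f\in C^\infty([0,T)\times\Omega)$ has no zero of infinite order, then (P) has exactly one solution for all data. This includes every real-analytic $f\not\equiv0$.*

**Theorem C (sharpness).** *Let $F=0$.*

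1. *Let $A:[1,\infty)\to(0,\infty)$ be nondecreasing with $\sum_p 1/(pA(p))<\infty$. There are a ball $\Omega$, a time $T$, a continuous density $f$ with exactly one zero, and data with $u_0$ smooth and admissible, such that*
$$\sup_t\|\log f(t,\cdot)\|_{L^p(\Omega)}\le CpA(p)\qquad(p\ge1)$$
*and (P) has no solution.*
2. *Let $f=f(t)$ satisfy (C) and $\log f\in L^1(0,T)$. Then (P) has at most one solution for all data if and only if (N) holds. In particular, uniqueness fails for $f(t)=\operatorname{dist}(t,E)$, where $E\subset(0,T)$ is a middle-thirds Cantor set.*

Since $k_\delta\le\log(\sup f/f)$, a bound $\|k_\delta\|_p\le CpA(p)$ guarantees existence for admissible data exactly when $\sum1/(pA(p))=\infty$.

Condition (C) is thus sharp as an integrability condition. We do not claim it is necessary for an individual density. For example, [DP] allows some moving zero sets with interior, where (C) fails. Remark 3.2 combines the two results.

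## 2. Tools

A lower semicontinuous (lsc) function $v$ is a viscosity supersolution if $\det Hq\le e^{\dot q+F(x,v)}f$ whenever a $C^{1,2}$ function $q$ touches $v$ from below at $x$ with $Hq(x)\ge0$. Subsolutions are usc and satisfy the reverse inequality for all test functions from above. All sub- and supersolutions below are bounded for $t\le S$, for each $S<T$.

We use four known facts.

- **(V1)** If the density is positive in a cylinder, a subsolution lying below a supersolution on the parabolic boundary lies below it throughout ([EGZ]; [DLT, Theorem 2.9]).
- **(V2)** The time slices of a subsolution are psh [EGZ, Corollary 3.7]. Hence its upper test functions satisfy $Hq\ge0$.
- **(V3)** If the densities converge uniformly, upper relaxed limits of locally uniformly bounded subsolutions are subsolutions. The same holds for lower relaxed limits of supersolutions [DLT, Lemma 2.6].
- **(V4)** The solutions $u^\eta$ exist [DLT, Proposition 4.3 and Theorem 4.9]. Indeed $f+\eta$ satisfies (1.1), and every $u_0$ is admissible for it, as one sees by taking $\phi$ smooth.

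For Hermitian $X\ge0$,
$$\log\det X=\inf_{B>0}\big(\operatorname{tr}(BX)-\log\det B-n\big). \tag{2.1}$$
In particular, $\log\det$ is concave and monotone.

Let $G$ be the largest open subset of $\Omega_T$ on which $\log f$ is locally integrable.

**Definition 2.1.** A *distributional subsolution* is a locally bounded usc function $u$ that is psh in $z$, right-continuous in $t$, and satisfies
$$\dot u+F(\cdot,u)+\log f\le\operatorname{tr}(B\,Hu)-\log\det B-n \tag{2.2}$$
in $\mathcal D'(G)$ for every constant Hermitian matrix $B>0$.

**Lemma 2.2.** *A continuous viscosity subsolution $u$ satisfies (2.2) in $\{f>0\}$. If (N) holds, it satisfies (2.2) in $G$.*

*Proof.* Fix $B$ and put $\beta=-F(\cdot,u)-\log f-\log\det B-n$. By (V2) and (2.1), $u$ is a viscosity subsolution of $\dot u-\operatorname{tr}(BHu)=\beta$ in $\{f>0\}$. This is a linear equation with constant coefficients and continuous right side, so the inequality also holds in distributions [Is].

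Let $\nu$ be the positive measure $\operatorname{tr}(BHu)$ on $\Omega_T$. By (2.2), $\dot u$ is a Radon measure on $\{f>0\}$. Replacing $B$ by $sB$ shows that its singular part is at most $s\nu_{\rm sing}$ for every $s>0$, hence nonpositive. Therefore
$$\dot u\le\gamma:=\nu_{\rm ac}+\beta\quad\text{in }\{f>0\},\qquad\text{with }\gamma\in L^1_{\rm loc}(G).$$

Take a cylinder $(t_1,t_2)\times D\Subset G$, and cover its intersection with $\{f>0\}$ by countably many cylinders contained in that intersection. It follows that, for almost every $z\in D$, the continuous function
$$t\mapsto u(t,z)-\int_{t_1}^t\gamma(s,z)\,ds$$
is locally nonincreasing off the zero set of $f(\cdot,z)$.

For almost every $z$ this zero set has no interior in $(t_1,t_2)$, because $\log f(\cdot,z)$ is integrable. By (N) it is therefore countable. A continuous function that is locally nonincreasing off a countable set is nonincreasing. Thus $\dot u\le\gamma\le\nu+\beta$ in $G$. ∎

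Put $d=2n+1$. We use the following lemma of Krylov ([K1]; [K2, Chapter 2, §2]).

> Let $h\ge0$ belong to $L^d(I\times B_\rho)$, where $I$ is a bounded open interval and $B_\rho\subset\mathbb R^{2n}$ is a ball of radius $\rho$. There is a function $\zeta$ with $|\zeta|\le C(n,\rho)\|h\|_{L^d}$ such that
> $$-\dot\zeta+\operatorname{tr}(aD^2\zeta)\ge(\det a)^{1/d}h$$
> in distributions, for every constant real symmetric matrix $a\ge0$.

**Lemma 2.3.** *Let $\Lambda>0$ be continuous on a compact cylinder $Q=\overline I\times\overline B_\rho$. There is a function $\psi$, smooth near $Q$, such that on $Q$*
$$\dot\psi\le0,\qquad H\psi\ge0,\qquad\max\{-\dot\psi,(\det H\psi)^{1/n}\}\ge\Lambda,\qquad|\psi|\le C(n,\rho)\|\Lambda\|_{L^d(Q)}.$$

*Proof.* Extend $\Lambda$ to a continuous $h\ge0$ on a larger cylinder, at most doubling its $L^d$ norm. Apply Krylov's lemma and mollify.

For Hermitian $B\geq0$, the operator $\operatorname{tr}(BH\,\cdot)$ equals $\operatorname{tr}(aD^2\cdot)$ for some $a\ge0$ with $\det a=4^{-2n}(\det B)^2$. So a fixed multiple $\psi$ of a sufficiently fine mollification satisfies
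$$-\dot\psi+\operatorname{tr}(BH\psi)\ge(n+1)(\det B)^{2/d}\Lambda\quad\text{on }Q,\text{ for all }B\ge0 .$$
Taking $B=0$ gives $\dot\psi\le0$. Taking large $B$ of rank one gives $H\psi\ge0$. Taking the infimum over $\det B=1$ gives $-\dot\psi+n(\det H\psi)^{1/n}\ge(n+1)\Lambda$. ∎

## 3. The comparison principle

**Theorem 3.1.** *Assume (C). Let $u$ be a distributional subsolution and $v$ a viscosity supersolution, respectively usc and lsc on $[0,T)\times\overline\Omega$. If $u\le v$ on the parabolic boundary, then $u\le v$ in $\Omega_T$.*

The papers [EGZ] and [DLT] regularize $u$ by a single sup-convolution in time. We average many sup-convolutions, with slopes $N_p$ and weights of order $\varepsilon/N_p$. Condition (C) allows these weights to add up to almost $1$. Spreading an error over many scales in this way is reminiscent of Roberts's decomposition of singular measures [Ro].

*Proof.* Adding a constant to $F$, we may assume $f\le1$. For $\tau\in\mathbb R$ write $x+\tau=(t+\tau,z)$. Suppose that $u>v$ somewhere.

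**Step 1: localization.** For suitable $S<T$ and small $\theta>0$, the function
$$u-v+\theta(|z|^2-R^2)-\frac{\theta}{S-t}$$
has a positive maximum on $[0,S)\times\overline\Omega$. It is attained at some $x_0=(t_0,z_0)\in\Omega_T$, and $u(x_0)>v(x_0)$. Put
$$q=\theta(|z|^2-R^2)-\frac\theta{S-t}-\frac\theta2|x-x_0|^2 .$$
Then $x_0$ is the only maximum point of $u+q-v$.

Take an open $W\ni x_0$ and $\delta$ as in (C). We may assume $W\Subset(0,S)\times\Omega$ and $|W|\le1$. Write $k=k_\delta$. The numbers $m_p=\|k\|_{L^p(W)}$ are nondecreasing in $p$, and hence all finite by (C). In particular,
$$W\cap\{g_\delta>0\}\subset G.$$

Choose compact cylinders $Q\subset Q'\subset W$ centred at $x_0$, and constants $\sigma>0$ and $\delta_0\in(0,\delta)$, such that
$$Q+[0,\delta_0]\subset Q',\qquad \dot q\le-\sigma\ \text{ and }\ Hq\ge\sigma I\ \text{ on }Q .$$
Let $M$ bound $|u|$, $|F(\cdot,u)|$ and $|F(\cdot,v)|$ on $W$.

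The construction below depends on a small $\varepsilon>0$, and $o(1)$ refers to $\varepsilon\to0$.

**Step 2: slopes and weights.** Put
$$N_p=4e^{4d}(m_p+p).$$
By Cauchy condensation, (C) gives $\sum_j\min\{2^j/m_{2^j},1\}=\infty$, and therefore $\sum_p1/N_p=\infty$.

Let $P=\lceil\varepsilon^{-2}\rceil$, and let $P'$ be the first index with $\sum_{p=P}^{P'}1/N_p\ge2/\varepsilon$. From now on $p$ ranges over $P,\dots,P'$. Define $c$ and $\lambda_p$ by
$$\lambda_p=\frac c{N_p},\qquad\sum_p\lambda_p=1-\varepsilon .$$
Then $\varepsilon/5\le c\le\varepsilon/2$.

**Step 3: mollification.** Let $\chi(s,\zeta)=\chi_1(s)\chi_2(|\zeta|)$ be a product of smooth probability densities, supported in $E=[0,1]\times\overline B_1$. Write $h_r(x)=\int h(x+r\xi)\chi(\xi)\,d\xi$. Choose $r\in(0,\varepsilon)$ so that $Q'+rE\subset W$ and
$$|f(x+r\xi)-f(x)|\le\varepsilon f_*\quad(x\in Q,\ \xi\in E),\qquad\text{where } f_*=\sigma^ne^{-N_{P'}-M}.$$

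Suppose that $x\in Q$, $f(x)\ge f_*$ and $0\le\tau\le\delta_0$. For $\xi\in E$ we have
$$g_\delta(x+\tau+r\xi)\ge f(x+r\xi)\ge(1-\varepsilon)f(x)>0.$$
Hence $x+\tau+rE\subset G$. We mollify (2.2), use $\log f=\log g_\delta-k$ when $\tau>0$, and apply (2.1). This gives
$$\log\det Hu_r\ge\dot u_r+\big(F(\cdot,u)\big)_r+\log\big((1-\varepsilon)f(x)\big)-\mathbf 1_{\{\tau>0\}}k_r\quad\text{at }x+\tau. \tag{3.1}$$

**Step 4: a correction where $k_r$ is large.** Define on $Q'$
$$\Lambda=e^{-P}+\sum_p4e^p\,(k_r-N_p/4)_+ .$$
By Jensen's inequality, $\|k_r\|_{L^i(Q')}\le m_i$ for all $i\ge1$. Chebyshev's inequality gives $|Q'\cap\{k_r>N_p/4\}|\le e^{-4dp}$. Hölder's inequality then gives
$$\|(k_r-N_p/4)_+\|_{L^d(Q')}\le m_{2d}\,e^{-2p}.$$
Thus $\|\Lambda\|_{L^d(Q')}\le Ce^{-P}$, with $C$ independent of $\varepsilon$. Let $\psi$ be given by Lemma 2.3, so that $\sup_{Q'}|\psi|=o(1)$. Put $\tilde u=u_r+\psi$.

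**Step 5: the contact point.** Maximize the usc function
$$\Phi\big(x,(\tau_p)\big)=q(x)-v(x)+\sum_p\lambda_p\big[\tilde u(x+\tau_p)-N_p\tau_p\big]$$
over $x\in Q$ and $\tau_p\in[0,\delta_0]$. Let $(\hat x,(\hat\tau_p))$ be a maximum point, and let $\hat u$ be the value of the sum there.

Each $\hat\tau_p$ maximizes its own bracket, so $\hat\tau_p\le(2M+1)/N_P=o(1)$. Put
$$a_p=\partial_t\tilde u(\hat x+\hat\tau_p),\qquad X_p=H\tilde u(\hat x+\hat\tau_p)\ge0 .$$
Call $p$ *active* if $\hat\tau_p>0$. Then
$$a_p\le N_p,\quad\text{with equality if $p$ is active.} \tag{3.2}$$

By the sub-mean value inequality and right-continuity in $t$,
$$u_r(x_0)\ge\int u(t_0+rs,z_0)\chi_1(s)\,ds=u(x_0)+o(1).$$
Therefore $\max\Phi\ge\Phi(x_0,0)\ge(u+q-v)(x_0)-o(1)$. On the other hand, if $\hat x\to x_1$ along a sequence $\varepsilon\to0$, then $\limsup\hat u\le u(x_1)$ and $\liminf v(\hat x)\ge v(x_1)$. Since $x_0$ is the only maximum point, we obtain
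$$\hat x\to x_0,\qquad\hat u\to u(x_0),\qquad v(\hat x)\to v(x_0). \tag{3.3}$$

In particular, $\hat x$ is interior to $Q$ for small $\varepsilon$. Freezing the $\hat\tau_p$ gives a smooth lower test function for $v$ at $\hat x$. Hence the matrix $X=\sigma I+\sum_p\lambda_pX_p$ satisfies
$$\det X\le\exp\Big(\sum_p\lambda_pa_p-\sigma+F(\hat x,v(\hat x))\Big)f(\hat x).$$
Together with (3.2), this gives $f(\hat x)\ge f_*$, so (3.1) applies with $x=\hat x$. Put $b=\log((1-\varepsilon)f(\hat x))\le0$. Then
$$\log\det X\le\sum_p\lambda_pa_p+b+F(\hat x,v(\hat x))-\sigma+o(1). \tag{3.4}$$

**Step 6: lower bounds for $\det X_p$.** Let $\hat F=(F(\cdot,u))_r(\hat x)$. If $p$ is inactive, then (3.1), $\dot\psi\le0$ and $H\psi\ge0$ give
$$\log\det X_p\ge a_p+b+\hat F. \tag{3.5}$$

If $p$ is active, we claim that
$$\log\det X_p\ge n\log N_p+np+b. \tag{3.6}$$
Evaluate all functions at $\hat x+\hat\tau_p$, where $\dot u_r=N_p-\dot\psi$. There are two cases.

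- Suppose $-\dot\psi\ge k_r-N_p/2$. Then (3.1) gives $\log\det X_p\ge N_p/2-M+b$. This implies (3.6), because $N_p/4\ge np$ and, for small $\varepsilon$, $N_p/4\ge M+n\log N_p$.
- Suppose $-\dot\psi<k_r-N_p/2$. Then $k_r>N_p/2$ and $-\dot\psi<\Lambda$. Hence $(\det H\psi)^{1/n}\ge\Lambda\ge e^pN_p$. This implies (3.6), because $X_p\ge H\psi$ and $b\le0$.

**Step 7: no index is active for small $\varepsilon$.** Otherwise let $j$ be the largest active index, and put $\mu=\varepsilon+\sum_{p\le j}\lambda_p$. Then $\varepsilon\le\mu\le1$ and $\mu+\sum_{p>j}\lambda_p=1$. Moreover
$$X\ge\mu\,(\lambda_jX_j)+\sum_{p>j}\lambda_pX_p .$$
By concavity, (3.5), (3.6) and $\lambda_jN_j=c$,
$$\log\det X\ge\mu n(j+\log c)+\sum_{p>j}\lambda_pa_p+b-M .$$
By (3.2), $\sum_{p\le j}\lambda_pa_p\le cj\le\varepsilon j/2$. Comparing with (3.4), we get
$$\mu n(j+\log c)\le\varepsilon j/2+2M+o(1).$$
Since $j\ge\varepsilon^{-2}$ and $c\ge\varepsilon/5$, the left side is at least $3\varepsilon j/4$ for small $\varepsilon$. So $1/(4\varepsilon)\le\varepsilon j/4\le2M+o(1)$, which is impossible.

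**Step 8: conclusion.** All $\hat\tau_p$ now vanish. For $\varepsilon\le\sigma$ we have $X\ge\varepsilon I+\sum_p\lambda_pX_p$. Concavity, (3.5) and $b\le0$ give
$$\log\det X\ge\sum_p\lambda_pa_p+b+\hat F-\varepsilon M .$$
By (3.3) and (3.4), it follows that
$$\hat F\le F(x_0,v(x_0))-\sigma+o(1).$$

However, (3.3) now says that $u_r(\hat x)\to u(x_0)$. Upper semicontinuity gives $u\le u(x_0)+o(1)$ on $\hat x+rE$. These two facts imply that $u(\hat x+r\,\cdot)\to u(x_0)$ in $L^1(\chi\,d\xi)$. Therefore
$$\hat F\to F(x_0,u(x_0))\ge F(x_0,v(x_0)),$$
a contradiction. ∎

**Remark 3.2.** Conditions (C) and (2.2) were used only near $x_0$. In our applications $u$ is also a viscosity subsolution. For $\kappa$ slightly less than $(u+q-v)(x_0)$, the function $u+q-\kappa$ is then a subsolution in $Q$. It lies strictly below $v$ on $\partial Q$ and strictly above $v$ at $x_0$. Continuous Cauchy–Dirichlet data can be inserted between the two functions, using a mollification of the initial slice. So any comparison principle valid near $x_0$ also gives a contradiction.

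Consequently, for existence and uniqueness in Theorem A, it is enough that each point have a neighbourhood in which either (C) and (N) hold, or the hypotheses of [DP, Theorem 1.1] hold. This remark is not used below.

## 4. Existence and uniqueness

### Proof of Theorem A

Let $h(t,\cdot)$ be the harmonic extension of $\varphi(t,\cdot)$. By (V1) and (V2), $u^\eta$ increases as $\eta\downarrow0$, and $u^1\le u^\eta\le h$. Thus $U$ is lsc, $U(0,\cdot)=u_0$, and $U=U^*=\varphi$ on the lateral boundary.

By (V3), $U$ is a supersolution and $U^*$ is a subsolution of the equation. A supersolution for $f$ is also one for $f+\eta$. Hence (V1) gives
$$U\le v\quad\text{for every supersolution $v$ of (P).} \tag{4.1}$$

**$U^*$ is a distributional subsolution.** Its slices are psh by (V2).

For right-continuity we argue as in [DLT, Proposition 5.1]. Given $\varepsilon>0$, there is $C_\varepsilon$, independent of $\eta$ and $t$, such that
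$$(s,z)\mapsto u^\eta(t,z)+\varepsilon(|z|^2-R^2-1)-C_\varepsilon(s-t)$$
is a subsolution for $f+\eta$ in $(t,T)\times\Omega$. By uniform continuity of $\varphi$, we may also arrange that it lies below $u^\eta$ on the parabolic boundary. By (V1),
$$u^\eta(t+\tau,z)\ge u^\eta(t,z)-\omega(\tau)\qquad(\tau\geq 0), \tag{4.2}$$
where $\omega$ is nondecreasing, independent of $\eta$, and $\omega(0+)=0$. This inequality passes to $U$ and to $U^*$. Since $U^*$ is usc, it is right-continuous in $t$.

By (4.2), for $\tau>0$ the slice $U^*(t,\cdot)$ is at most $\omega(2\tau)$ plus the usc regularization in $z$ of $U(t+\tau,\cdot)$. A bounded increasing limit of psh functions equals its regularization almost everywhere. So $U^*\le U(\cdot+\tau)+\omega(2\tau)$ almost everywhere. Letting $\tau\to0$ in $L^1_{\rm loc}$ gives $U^*=U$ almost everywhere.

By Lemma 2.2, $u^\eta$ satisfies (2.2) with $\log(f+\eta)$ in $\Omega_T$, and hence with $\log f$ in $G$. By dominated convergence $U$ satisfies (2.2), and therefore so does $U^*$.

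**Part 1.** If a solution exists, (4.1) gives $U^*(0,\cdot)=u_0$. Conversely, if $U^*(0,\cdot)=u_0$, Theorem 3.1 gives $U^*\le U$. Then $U$ is continuous and solves (P). It is the least solution by (4.1), and the uniform convergence follows from Dini's theorem.

**Part 2.** Fix $\varepsilon>0$. Choose a domain $D\Subset\Omega$ and $\tau>0$ such that $h\le u_0+\varepsilon$ on $[0,\tau]\times(\overline\Omega\setminus D)$.

After decreasing $\tau$, we shall construct a continuous supersolution $v$ for $f+\eta$ on $[0,\tau]\times\overline D$ such that
$$u_0+\varepsilon\le v\le u_0+(R^2+4)\varepsilon+Ct,$$
with $\tau$ and $C$ independent of $\eta$. Then (V1) gives $u^\eta\le v$ for $t<\tau$. Hence $U^*(0,\cdot)\le u_0+(R^2+4)\varepsilon$, which suffices by Part 1.

Put $F_0=\min F(\cdot,\min u_0)$. Below, $q$ denotes a lower test function for $v$ with $Hq\ge0$ at the contact point.

*Case (a).* Take $\phi$ and $C_\varepsilon$ from the definition of admissibility. Choose $C>0$ with $e^{C+F_0}\ge C_\varepsilon$, and put
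$$v=\phi+\varepsilon+\varepsilon(R^2-|z|^2)+Ct.$$
Then $\dot q=C$. If $\tau$ is small,
$$\det Hq+\varepsilon^n\le\det(Hq+\varepsilon I)\le C_\varepsilon f(0,z)\le C_\varepsilon f(t,z)+\varepsilon^n .$$
So $v$ is a supersolution.

*Case (b).* Take a smooth $\phi$ with $u_0\le\phi\le u_0+\varepsilon$, and $K>0$ with $H\phi\le KI$ on $\overline\Omega$. Take a continuous cutoff $\vartheta\ge0$, compactly supported in $\Omega$ and equal to $1$ on $D$. Apply Lemma 2.3 on $[0,\tau]\times\overline B_R$ to
$$\Lambda=1+\vartheta\log_+\frac1{f+\eta}.$$
By (b), $\|\Lambda\|_{L^d}\to0$ as $\tau\to0$, uniformly in $\eta$. So we may assume $|\psi|\le\varepsilon$. Put
$$v=\phi+2\varepsilon-\psi+Ct.$$
At a contact point, $0\le Hq\le KI-H\psi$. Hence $\det Hq\le K^n$ and $(\det H\psi)^{1/n}\le K$. The second bound forces $-\dot\psi\ge\Lambda-K$. Therefore
$$e^{\dot q+F}(f+\eta)\ge e^{C-K+F_0}\ge K^n\ge\det Hq$$
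if $C$ is large.

**Part 3.** We have shown that $U$ is a distributional subsolution. If another solution $u$ is one, then $u\le U$ by Theorem 3.1, and $U\le u$ by (4.1). Under (N), every solution is a distributional subsolution by Lemma 2.2. ∎

### Proof of Corollary B

If $f^{-\alpha}\in L^1(W)$ with $\alpha>0$, then $\|\log f\|_{L^p(W)}\le Cp$. This gives both (C) and (b).

Now let $f$ be smooth with no zero of infinite order. Near each zero, some directional derivative $\partial_\xi^jf$ with $j\geq1$ does not vanish. The van der Corput sublevel estimate gives $|\{f<s\}|\le Cs^{1/j}$ there. So a negative power of $f$ is locally integrable.

The zero set in $\Omega_T$ is contained in the countable union of the smooth hypersurfaces
$$\{\partial^\beta f=0,\ \nabla\partial^\beta f\ne0\}.$$
Apply Sard's theorem to their projections to $\Omega$. For almost every $z$, the segment $(0,T)\times\{z\}$ meets each hypersurface in a countable set. Hence (N) holds. ∎

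## 5. Proof of Theorem C

### 5.1. Nonexistence

We construct a classical solution with a narrow well at $z=0$. The width of the well tends to zero in finite time, while its depth stays bounded below.

**Normalization.** Rescale $A$ so that $A(1)=1$, and set $A=1$ on $[0,1]$. Replace $A$ by the smaller function $y/\int_0^yA(s)^{-1}ds$. The new $A$ is continuous and nondecreasing, $A(y)/y$ is nonincreasing, and $1\le A(y)\le y$ for $y\ge1$. By Fubini's theorem we still have
$$\int_1^\infty \frac{dy}{yA(y)}<\infty.$$

**Definition of $u$.** Let $y(t)$ solve $\dot y=y^5A(y)$ with $y(0)=y_0$ large. It blows up at a finite time $t_0$. Put $L=y^4$, and write $A$ for $A(y(t))$ when no argument is shown. Then
$$\dot L=4AL^2,\qquad t_0-t\le\frac1{4AL},\qquad\int_0^{t_0}L\,dt=\int_{y_0}^\infty\frac{dy}{yA(y)}.$$
For large $y_0$, therefore,
$$a(t):=1-(n+2)\int_0^tL\,ds\in[\tfrac12,1].$$

Fix a smooth function $\phi$ on $\mathbb R$ with $0\le\phi''\le1$, with $\phi(s)=0$ for $s\le0$, and with $\phi(s)=s-1$ for $s\ge2$. Then $0\le\phi'\le1$ and $(s-1)_+\le\phi(s)\le s_+$.

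On $\Omega=\{|z|<1/2\}$, for $t<t_0$, put
$$\ell=-\log(|z|^2+e^{-L})\in[1,L],$$
$$\Theta(t,s)=\frac1s-(n+1)(t_0-t)s-\frac aL\phi(s-y),\qquad u=|z|^2+\Theta(t,\ell).$$

**The Hessian.** For $s\ge1$ we have $-C\le\Theta_s\le0$. We also have $0\le\Theta_{ss}\le2$, because $\phi''(s-y)\neq0$ forces $s\le y+2$, and $2(y+2)^{-3}\ge y^{-4}$.

Moreover $0\le H(-\ell)\le e^\ell I$ and $|\partial\ell|^2\le e^\ell$. Hence $I\le Hu\le Ce^\ell I$, and
$$0\le\log\det Hu\le n\ell+C. \tag{5.1}$$

**The time derivative.** We have $\dot\ell=4AL^2e^{\ell-L}$. With $\phi$ and $\phi'$ evaluated at $\ell-y$,
$$\dot u=(n+1)\ell+(n+2+4aA)\phi+ayA\phi'-J,$$
where
$$J=\Big(\ell^{-2}+(n+1)(t_0-t)+\frac aL\phi'\Big)\,4AL^2e^{\ell-L}\ge0 .$$
Since $\phi$ and $\phi'$ vanish unless $y\le\ell$, we get $\dot u\le C\ell A(\ell)$. For the lower bound there are two cases.

- If $\ell\le L/2$, then $J\le CL^3e^{-L/2}\le C$. So $\dot u\ge(n+1)\ell-C$.
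- If $\ell\ge L/2$, then the inequality $Le^{\ell-L}\le\ell$ gives $J\le16A+(n+1+4aA)\ell$. Using $\phi\ge\ell-y-1$, we obtain
$$\dot u\ge(n+2)\ell-(n+2+4A)(y+1)-16A\ge(n+1)\ell .$$
The last step holds for large $y_0$, because $A\le y$ and $\ell\ge y^4/2$.

**The density.** Define $f=e^{-\dot u}\det Hu>0$ for $t<t_0$. By (5.1) and the bounds on $\dot u$,
$$\ell-C\le-\log f\le C\ell A(\ell). \tag{5.2}$$

Put $\ell_*=-\log|z|^2\ge\ell$. On a compact subset of $\overline\Omega\setminus\{0\}$, the $\phi$-term vanishes for $t$ near $t_0$. On such a set, as $t\uparrow t_0$,
$$u\to|z|^2+1/\ell_*\ \text{ in }C^2,\qquad\dot u\to(n+1)\ell_*\ \text{ uniformly}.$$
So $f$ extends continuously, with positive values, to the points $(t_0,z)$ with $z\ne0$. By (5.2), $f\le C(|z|^2+e^{-L})$, so $f$ also extends continuously by $f(t_0,0)=0$.

Let $T=2t_0$. Extend $f$ and $\varphi=u|_{\partial\Omega}$ by reflection across $t=t_0$, and put $u_0=u(0,\cdot)$. Then $f$ has exactly one zero. The datum $u_0$ is smooth, and it is admissible because $f(0,\cdot)>0$ on $\overline\Omega$.

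We have $A(s)\le A(p)(1+s/p)$ and $\|\ell_*\|_p\le Cp$. So (5.2) gives, for all $t$,
$$\|\log f(t,\cdot)\|_p\le CA(p)\big(\|\ell_*\|_p+p^{-1}\|\ell_*\|_{2p}^2\big)\le C'pA(p).$$

**There is no solution.** By (V1), any solution of (P) equals $u$ for $t<t_0$. As $t\uparrow t_0$,
$$u(t,0)\le\frac1L-\frac{a(L-y-1)}L\le-\frac12+o(1),$$
whereas $u(t,z)\to|z|^2+1/\ell_*>0$ for every $z\ne0$. Thus $u$ has no continuous extension to a neighbourhood of $(t_0,0)$. ∎

### 5.2. Nonuniqueness

If (N) holds, uniqueness follows from Theorem A.

If (N) fails, the zero set of $f$ in $(0,T)$ is uncountable and relatively closed. It has measure zero, because $\log f\in L^1$. It therefore carries a compactly supported, nonatomic, singular probability measure. Let $c(t)$ be its distribution function, and put
$$u(t,z)=|z|^2-\int_0^t\log f(s)\,ds+c(t).$$

Near a time where $f>0$, the function $c$ is constant and $u$ is a classical solution. At a time where $f=0$, both one-sided time derivatives of $u$ equal $+\infty$, so $u$ has no test function from above or below. Thus $u$ solves (P) with its own initial and boundary values.

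Here $G=\Omega_T$ and $Hu=I$, while $\dot u$ has a nonzero positive singular part. So $u$ violates (2.2). By Theorem A, $U$ is a solution with the same data that satisfies (2.2). Hence $U\ne u$.

Finally, $\operatorname{dist}(t,E)^{-\alpha}$ is integrable for $0<\alpha<1-\log2/\log3$. So the Cantor example satisfies (C) and violates (N). ∎

## References

- **[DLT]** H.-S. Do, G. Le, T. D. Tô, *Viscosity solutions to parabolic complex Monge–Ampère equations*, arXiv:1905.11818.
- **[DP]** H.-S. Do, T. C. N. Pham, *A comparison principle for parabolic complex Monge–Ampère equations*, arXiv:2106.03311.
- **[EGZ]** P. Eyssidieux, V. Guedj, A. Zeriahi, *Weak solutions to degenerate complex Monge–Ampère flows I*, Math. Ann. 362 (2015), 931–963.
- **[GLZ]** V. Guedj, C. H. Lu, A. Zeriahi, *Pluripotential solutions versus viscosity solutions to complex Monge–Ampère flows*, arXiv:1909.07069.
- **[Is]** H. Ishii, *On the equivalence of two notions of weak solutions, viscosity solutions and distribution solutions*, Funkcial. Ekvac. 38 (1995), 101–120.
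- **[Ka]** B. Kang, *The pluripotential Cauchy–Dirichlet problem for the complex Monge–Ampère flow with a general measure on the right-hand side*, arXiv:2501.16765.
- **[K1]** N. V. Krylov, *Sequences of convex functions and estimates of the maximum of the solution of a parabolic equation*, Siberian Math. J. 17 (1976), 226–236.
- **[K2]** N. V. Krylov, *Controlled Diffusion Processes*, Springer, 1980.
- **[Ro]** J. W. Roberts, *Cyclic inner functions in the Bergman spaces and weak outer functions in $H^p$, $0<p<1$*, Illinois J. Math. 29 (1985), 25–38.
- **[Su]** H. Sun, *The Cauchy–Dirichlet problem for complex Hessian flows: from a priori estimates to pluripotential theory*, arXiv:2606.19713.
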